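# A short proof of the classification of Gorenstein grid graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Haase and Sam determined the rectangular grid graphs whose perfect matching polytopes are Gorenstein. We give a short proof of their theorem, including the indices. All the non-Gorenstein cases follow at once from one labelling and one reflection of a six-vertex block. The same idea shows that in each dimension $d\ge3$ the cube is the only Gorenstein grid, which answers two of their questions.

## 1. Introduction

The *perfect matching polytope* $P(G)\subset\mathbb R^{E(G)}$ of a graph $G$ is the convex hull of the incidence vectors of its perfect matchings. For an integer $t\ge1$, let $L(t)$ and $L^\circ(t)$ count the integer points in $tP(G)$ and in its relative interior. We set $L(0)=1$, and $L(t)=0$ for $t<0$. The polytope is *Gorenstein of index* $k\ge 1$ if

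$$L^\circ(t)=L(t-k)\qquad\text{for all }t\ge1 .$$

As recalled in [1], a nonempty lattice polytope has this property for some $k$ exactly when its Ehrhart $h$-vector is palindromic. If $G$ has an odd number of vertices, then $P(G)$ is empty and is not Gorenstein.

Let $P(m,n)$ be the perfect matching polytope of the grid graph with $m$ rows and $n$ columns of vertices.

**Theorem 1** (Beck–Haase–Sam [1, Theorem 3]). *Let $m\le n$. Then $P(m,n)$ is Gorenstein in exactly the following cases:*

1. *$m=1$ and $n$ is even, when it is a point;*
2. *$m=2$, with index $2$ if $n=2$ and index $3$ if $n>2$;*
3. *$m=3$ and $n$ is even, with index $5$;*
4. *$m=n=4$, with index $4$.*

### Previous work

The only earlier proof I know is the original one. Its longest part excludes the large grids, and splits them by parity.

- For even-by-even grids, it constructs an interior integer point of $4P$ and proves that it is unique. It then constructs an incompatible interior integer point of $5P$.
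- For even-by-odd grids, it argues that $4P$ has no interior integer point. It then constructs an asymmetric one in $5P$.

The same paper treats regular bipartite graphs, and Tagami [5] completed the analogous classification for torus graphs.

### What is new

Section 3 replaces these three constructions, the uniqueness and nonexistence arguments, and the parity split by one local argument. If a large grid were Gorenstein, one boundary vertex would force the index to be $3$, while any inner vertex would force it to be at least $4$.

In the Gorenstein cases (Section 4), the labellings and their lower bounds are those of [1]. We prove these bounds in full, replacing the inductive computation in [1, Lemma 11] by a signed sum of three equations.

The method also gives the following result, which I have not found in the literature.

**Theorem 2.** *Let $d\ge3$ and $n_1,\dots,n_d\ge2$. The perfect matching polytope of the $n_1\times\dots\times n_d$ grid graph is Gorenstein if and only if $n_1=\dots=n_d=2$. In that case the index is $d$.*

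The "if" part was observed in [1, Section 7]. That section asks whether there is a largest dimension in which the cube is the only example and, if not, whether there is a largest dimension with infinitely many examples. By Theorems 1 and 2, the first answer is no. The second is yes, and that dimension is $2$.

The only outside result used in our proofs is Birkhoff's theorem [2], in its standard form for graphs: *if $G$ is bipartite, then $P(G)$ consists of the vectors $x\ge0$ with $\sum_{e\ni v}x_e=1$ at every vertex $v$.*

## 2. Least labellings

A *labelling of sum $t$* is a vector $x\in\mathbb Z^{E(G)}$ with $\sum_{e\ni v}x_e=t$ at every vertex $v$. It is *positive* if every $x_e\ge1$. A positive labelling $p$ is *least* if $p_e\le x_e$ for every positive labelling $x$ and every edge $e$.

The following lemma is a case of a standard criterion going back to Stanley [3, 4]. It is also implicit in [1].

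**Lemma.** *Let $G$ be a bipartite graph that has a positive labelling. Then $P(G)$ is Gorenstein of index $k$ if and only if $G$ has a least positive labelling and its sum is $k$.*

*Proof.* By Birkhoff's theorem, $P(G)$ is the nonnegative part of an affine space. It contains a point with all coordinates positive, so its relative interior consists of all such points. Thus $L(t)$ counts the nonnegative labellings of sum $t$, and $L^\circ(t)$ counts the positive ones.

Either condition in the lemma provides a positive labelling $p$ of sum $k$; the first does so because $L^\circ(k)=L(0)=1$. Translation by $p$ shows that $L(t-k)$ counts the labellings $x\ge p$ of sum $t$, all of which are positive. Hence $L^\circ(t)=L(t-k)$ for all $t\ge1$ if and only if every positive labelling $x$ satisfies $x\ge p$. ∎

On a grid with at least two rows and an even number of columns, define $q$ as follows.

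- The horizontal edges read $3,1,3,\dots,3$ in the top and bottom rows, and $1,2,1,\dots,1$ in all other rows.
- The vertical edges have label $2$ in the first and last columns, and $1$ in all other columns.

Here is $q$ on the $5\times6$ grid.

```
o-3-o-1-o-3-o-1-o-3-o
2   1   1   1   1   2
o-1-o-2-o-1-o-2-o-1-o
2   1   1   1   1   2
v-1-o-2-o-1-o-2-o-1-o
2   1   1   1   1   2
o-1-o-2-o-1-o-2-o-1-o
2   1   1   1   1   2
o-3-o-1-o-3-o-1-o-3-o
```

The sum at each vertex is $3+2$, $3+1+1$, $1+2+2$ or $1+2+1+1$. So $q$ is a positive labelling of sum $5$.

## 3. Proof of Theorem 1: the unlisted grids

We may assume that $mn$ is even. A grid not listed in the theorem then has both sides at least $4$ and is not $4\times4$. Turn it so that it has **at least five rows and an even number of columns**. It still has at least four columns.

Suppose its polytope is Gorenstein. By the lemma, it has a least positive labelling $p$. Let $v$ be the third vertex of the first column, as marked above. We show that $p=1$ on all three edges at $v$. Since $p$ is least, it suffices to find, for each of these edges, some positive labelling that gives it the label $1$.

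For the horizontal edge at $v$, take $q$.

Each of the two vertical edges at $v$ joins two rows, neither of which is the top or bottom row. In the first three columns of these two rows, replace the labels of $q$ by their mirror image:

```
o-1-o-2-o           o-2-o-1-o
2   1   1    -->    1   1   2
o-1-o-2-o           o-2-o-1-o
```

No vertex sum changes, so the result is a positive labelling. It gives the vertical edge in question the label $1$.

Therefore $p$ has sum $3$. This is impossible, because $p$ is positive and the grid has a vertex of degree $4$. ∎

## 4. Proof of Theorem 1: the listed grids

The $1\times n$ grid with $n$ even has exactly one perfect matching. Its polytope is a point, which is Gorenstein of index $1$.

In each remaining case we exhibit a least positive labelling and apply the lemma. Only labels greater than $1$ need to be checked. Let $x$ be any positive labelling, with sum $t$. We use one observation:

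$(*)$ *If an edge $f$ has an end of degree at least $3$, then $x_f\le t-2$. Hence an edge $e$ that meets such an $f$ at a corner has $x_e=t-x_f\ge2$.*

**The $2\times2$ grid.** The all-ones labelling is least and has sum $2$.

**The $2\times n$ grid, $n\ge3$.** Put $2$ on the first and last vertical edges, and $1$ elsewhere. This labelling has sum $3$ and is least by $(*)$.

**The $4\times4$ grid.** Put $2$ on the eight edges at the corners, and $1$ elsewhere. This labelling has sum $4$ and is least by $(*)$.

**The $3\times n$ grid, $n\ge4$ even.** We show that $q$, which has sum $5$, is least. On the vertical edges, $x\ge q$ by $(*)$.

Let $a_i,b_i,c_i$ be the labels of $x$ on the top, middle and bottom edges between columns $i$ and $i+1$. Put $s_i=a_i-b_i+c_i$ and $s_0=0$. In column $i$, add the vertex sums at the top and bottom and subtract the one in the middle. The vertical edges cancel, leaving $s_{i-1}+s_i=t$. So $s_i=0$ for even $i$, and $s_i=t$ for odd $i$. Using $(*)$, we get

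$$b_i=a_i+c_i\ge2\quad(i\text{ even}),\qquad a_i=b_i+(t-c_i)\ge3\quad(i\text{ odd}).$$

Symmetrically, $c_i\ge3$ for odd $i$. Hence $x\ge q$, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

The grid has vertex set $\prod_i\{0,\dots,n_i-1\}$, and two vertices are adjacent when they are at distance $1$. If every $n_i=2$, the graph is $d$-regular. The all-ones labelling is then least and has sum $d$.

Conversely, suppose the polytope is Gorenstein. The number of vertices is even, so we may assume that $n_1$ is even. For each $j\ge2$, put a copy of $q$ on every two-dimensional slice in directions $1$ and $j$, and $0$ on all other edges. The sum of these $d-1$ labellings is positive. So the lemma applies and gives a least positive labelling $p$.

We claim that $p_e=1$ for each edge $e$ at the origin. Let $M$ be the perfect matching whose edges all have direction $1$. Choose a three-dimensional unit cube $C$ at the origin that contains $e$ and has direction $1$ among its directions. Then $M$ matches the vertices outside $C$ among themselves. Define $z$ to be

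- $-1$ on $e$;
- $1$ on the four edges of $C$ adjacent to $e$, and on the edge of $C$ antipodal to $e$;
- $1$ on the edges of $M$ outside $C$;
- $0$ on all other edges.

Every vertex sum of $z$ is $1$. If $p_e\ge2$, then $p+z$ is a positive labelling that is smaller than $p$ on $e$, a contradiction. This proves the claim.

Thus $p$ has sum $d$, so no vertex has degree greater than $d$. If some $n_i\ge3$, the neighbour of the origin in direction $i$ has degree $d+1$. Hence every $n_i=2$. ∎
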